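\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ex}{Example}

\newcommand{\K}{\mathrm{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{On the number of arguments in B\"ohm's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider closed $\beta$-$\eta$-normal forms with at most $n$ initial abstractions. On any set of them, finite or infinite, whose blocks of abstractions have bounded length, we characterize the $\lambda$-definable numerical functions. Each is obtained by supplying $n+1$ arguments, the first $n$ of which are universal, and the number $n+1$ is optimal. For $1\leqslant s<n$, on the other hand, it is undecidable whether $s$ arguments separate two given normal forms. Left and right invertibility of normal forms in the $\lambda$-$\beta$-$\eta$-calculus are also undecidable.
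\end{abstract}

\maketitle

\section{Introduction}

The background needed for this paper is in \cite{Bar84}. A \emph{formula} is a term of the pure $\lambda$-calculus, and a \emph{combinator} is a closed formula.

B\"ohm \cite{Boh68} proved that for distinct combinators $C_1,C_2$ in $\beta$-$\eta$-normal form the equations
\begin{equation}\label{eq:sep}
C_i\,G_1\ldots G_s=v_i\qquad(\text{the $v_i$ distinct variables})
\end{equation}
can be solved for some $s$. In his construction $s$ grows with the depth at which $C_1$ and $C_2$ differ. We ask how small $s$ can be, and how many combinators can be treated at once.

Finite sets were separated in \cite{BDPR79} and \cite{CDR78}. Infinite sets need not be separable. They were studied by Ronchi della Rocca \cite{Ron81}, and by Statman and Barendregt \cite{SB05}, who related their separability to numeral systems and to Church's $\delta$. There are positive results for proper combinators, by Goldberg \cite{Gol00}, and for the inhabitants of an intersection type, by Polonsky and Statman \cite{PS22}.

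Theorem~\ref{thm:1} deals with every set of normal combinators in which the number of consecutive abstractions is bounded. No bound is placed on the depth, or on the number of arguments of a variable. The theorem says exactly which distinctions can be made within such a set, and that all of them can be made with $n+1$ arguments, where $n$ bounds the number of initial abstractions.

One would then like to find the least $s$ for each given pair. For fixed $s$, solving (\ref{eq:sep}) is a case of the \emph{$X$-separability} problem of B\"ohm and Tronci \cite{BT87,BT91}, who characterized its solvability for a class of formulas. Without the $\eta$-rule, B\"ohm and Piperno \cite{BP88} showed that it is decidable for normal forms. Theorem~\ref{thm:2} shows that with the $\eta$-rule it is undecidable whenever $1\leqslant s<n$. No algorithm can even tell the pairs which need one argument from those which need $n$. We do not treat the decision problem for $s=n$.

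The same construction applies to the monoid of combinators under composition. Its units are known \cite{Dez76,BK80,BDMS26}, and without $\eta$ so are its one-sided units \cite{MZ83,BP88}. With $\eta$, as far as we know, only partial results on one-sided units were available \cite{BT87,BT91}. Corollary~\ref{cor:3} shows that there is no effective characterization, even for normal forms.

\section{Syntactic notations}

We use $\equiv$ for identity up to renaming of bound variables, $=_\beta$ for $\beta$-convertibility, and $=$ for $\beta$-$\eta$-convertibility. The symbol $\simeq$ denotes equality in Scott's model $D_\infty$, that is, in the theory $\Hs$. It is implied by $=$, and it holds exactly when the B\"ohm trees agree up to possibly infinite $\eta$-expansion \cite[Ch.~16 and 19]{Bar84}.

We put $\I\equiv\lambda a.a$, $\K\equiv\lambda ab.a$, $\mathrm 0\equiv\lambda ab.b$ and $\Omega\equiv(\lambda a.aa)(\lambda a.aa)$. With new bound variables,
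\[
\K^mX\equiv\lambda t_1\ldots t_m.X,\qquad \langle X_1,\ldots,X_m\rangle\equiv\lambda f.fX_1\ldots X_m .
\]
The formula $F\,X^{\sim m}$ is $F$ applied to $m$ successive copies of $X$. The Church numerals are written $\un m$, and $\code{A}$ is the numeral of the G\"odel number of $A$. The $e$-th partial recursive function is $\{e\}$.

Let $\NF$ be the set of $\beta$-$\eta$-normal forms. Following \cite{Boh68}, the normal form $\lambda t_1\ldots t_n.\xi X_1\ldots X_m$ has \emph{order} $n$ and \emph{principal variable} $\xi$. Its \emph{hereditary order} is the largest order of a subformula. For $1\leqslant n\leqslant h$, let $\NF(n,h)$ be the set of combinators in $\NF$ of order at most $n$ and hereditary order at most $h$.

Fix $h$, and let $P\in\NF$ have hereditary order at most $h$. For new variables $x_1,\ldots,x_h$ we have $Px_1\ldots x_h=_\beta\xi Y_1\ldots Y_g$, where each $Y_j$ is a variable or a renamed proper subformula of $P$. The \emph{approximants} of $P$ are defined by
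\[
P^{(0)}\equiv\Omega,\qquad P^{(d+1)}\equiv\lambda x_1\ldots x_h.\,\xi\,Y_1^{(d)}\ldots Y_g^{(d)} .
\]

We say that \emph{$s$ arguments separate} the combinators $C_1,\ldots,C_k$ if (\ref{eq:sep}) holds for $i=1,\ldots,k$ and suitable formulas $G_j$. In that case $s+1$ arguments also separate them: substitute $\K v_i$ for $v_i$ and add any argument.

\begin{theorem}\label{thm:1}
For every $h$ there are combinators $U_1,\ldots,U_h$ with the following property. Let $1\leqslant n\leqslant h$, $\VV\subseteq\NF(n,h)$ and $\varphi\colon\VV\to\mathbb N$. Then these conditions are equivalent:
\begin{enumerate}[(a)]
\item There is a combinator $\Delta$ such that $\Delta C=\un{\varphi(C)}$ for all $C\in\VV$.
\item There is a recursively enumerable set $E$ such that, for all $C\in\VV$,
\[
\{m : (d,C^{(d)},m)\in E\text{ for some }d\}=\{\varphi(C)\}.
\]
\item For every formula $F$ there is a formula $G$, closed if $F$ is closed, such that
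\[
C\,U_1\ldots U_n\,G=_\beta F\,\un{\varphi(C)}\qquad(C\in\VV).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
For every $n\geqslant2$ there are $h$ and a computable sequence of pairs $C^e_1,C^e_2\in\NF(n,h)$, each separated by $n$ arguments, such that:
\begin{enumerate}[(i)]
\item if $\{e\}(e)=0$, one argument separates $C_1^e,C_2^e$;
\item if $\{e\}(e)=1$, then $n-1$ arguments do not separate $C_1^e,C_2^e$, even when $=$ is weakened to $\simeq$ in (\ref{eq:sep}).
\end{enumerate}
\end{theorem}

For finite sets Theorem~\ref{thm:1} takes the following form. This case is close to the constructions of \cite{BT87,BP88}, and we claim no priority for it.

\begin{corollary}\label{cor:1}
Any distinct combinators $C_1,\ldots,C_k\in\NF$ of order at most $n$ are separated by $n+1$ arguments. For every $n\geqslant1$ some pair needs $n+1$.
\end{corollary}

To deduce it, note that normal forms $P,Q$ with $P^{(d)}\equiv Q^{(d)}$ for all $d$ are identical. This is clear if both are variables. Otherwise their corresponding components $Y_j$ have smaller total size, and we conclude by induction and the $\eta$-rule. So the $C_i^{(d)}$ are distinct for some $d$. Take $E=\{(d,C_i^{(d)},i):1\leqslant i\leqslant k\}$, and take $F$ with $F\,\un i=_\beta v_i$. For the last assertion consider $\lambda x_1\ldots x_n.x_n$ and $\lambda x_1\ldots x_n.x_nx_n$. With $n$ arguments we would get $G_n=v_1$ and $v_1v_1=v_2$.

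The arguments in Corollary~\ref{cor:1} can be taken in $\NF$. By continuity \cite[\S14.3]{Bar84} we may replace them by finite parts of their B\"ohm trees, then replace $\Omega$ by $\I$ and $\eta$-normalize. Normal forms $N_i$ with free variables $y_1,\ldots,y_t$ are handled by passing to $\lambda y_1\ldots y_t.N_i$. Thus Theorem~1 of \cite{Boh68} holds with $s=n+1$, where $n$ is the larger of the two orders.

\section{Proof method of Theorems \ref{thm:1} and \ref{thm:2}}

For Theorem~\ref{thm:1}, each variable is replaced by a combinator that collects its arguments until it meets a marker. To know whether an argument is the marker it must run that argument, which starts further collections. These can be made to terminate (Lemma~\ref{lem:1}), and then all approximants can be read (Lemma~\ref{lem:2}).

For Theorem~\ref{thm:2}, we put a program into normal form by placing an unknown $x$ in front of each redex. If $x$ could be forced to be $\I$, undecidability would follow at once. A bound variable which receives no argument lets us force something weaker: $x$ must be invertible (Lemmas~\ref{lem:3} and~\ref{lem:4}). An invertible combinator can still permute the arguments of every call made by the program. We therefore describe calls in which a wrong permutation can never be repaired (Lemmas~\ref{lem:5} and~\ref{lem:6}), and program a machine with these calls only (Lemma~\ref{lem:7}).

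\section{An end marker}

The idea of reading a formula by supplying combinators which record their arguments is that of \cite{Gol00}; see also the internal B\"ohm-out of \cite{PS22}. Here the recorded arguments may contain abstractions, and their number is unbounded.

Fix $h$ and put
\[
T\equiv\lambda k.\,\K^{2h+1}(\lambda ab.bk),\qquad T_0\equiv T(\K^3\K),\qquad B\equiv\K^{2h+1}\K .
\]
The formulas $Tk$ are the markers. By the fixed point theorem there are combinators $\Sigma,Z$ such that, with $U_i\equiv\Sigma\,\un i\,\un0\,\I$ for $i\geqslant0$ and $D\equiv\K^hU_0$,
\begin{align*}
\Sigma\,\un i\,\un g\,l\,a&=_\beta Z\,a\,\bigl(\Sigma\,\un i\;\un{g+1}\,(\lambda f.lfa)\bigr)\,(\lambda k.k\,\un i\,\un g\,l),\\
Z\,a&=_\beta a\,D^{\sim h}B^{\sim h}\,T_0 .
\end{align*}
Call $A$ \emph{ordinary} if $ZA=_\beta\K$. Since $Z(Tk)=_\beta\lambda ab.bk$, for ordinary $A_1,\ldots,A_g$ we have
\begin{equation}\label{eq:scan}
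U_i\,A_1\ldots A_g\,(Tk)=_\beta k\,\un i\,\un g\,\langle A_1,\ldots,A_g\rangle .
\end{equation}

\begin{lemma}\label{lem:1}
Let $P\in\NF$ have hereditary order at most $h$, and let the substitution $\sigma$ replace each free variable of $P$ by $D$ or by some $U_i$. Then $P^\sigma$ is ordinary.
\end{lemma}

\begin{proof}
Clearly $B$ is ordinary. So is $D$, because $ZD=_\beta U_0B^{\sim h}T_0=_\beta\K$ by (\ref{eq:scan}).

We proceed by induction on $P\equiv\lambda t_1\ldots t_r.\xi X_1\ldots X_m$, where $r\leqslant h$. Extend $\sigma$ to $\tau$ by sending every $t_j$ to $D$. Then
\[
ZP^\sigma=_\beta\xi^\tau X_1^\tau\ldots X_m^\tau\,D^{\sim(h-r)}B^{\sim h}\,T_0 .
\]
At least $h$ arguments precede $T_0$, and all of them are ordinary. Hence (\ref{eq:scan}) gives the value $\K$, whether $\xi^\tau$ is some $U_i$ or is $D$.
\end{proof}

\begin{lemma}\label{lem:2}
For $1\leqslant n\leqslant h$ there is a combinator $\Gamma$ such that every $C\in\NF(n,h)$ satisfies
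\[
C\,U_1\ldots U_n\,(\Gamma k)=_\beta k\,F_C,
\]
where $F_C$ is a combinator with $F_C\,\un d=_\beta\code{C^{(d)}}$ for all $d$.
\end{lemma}

\begin{proof}
Let $\sigma$ send $x_i$ to $U_i$ for all $i$. We define $R,R'$ by simultaneous recursion. The first satisfies
\[
R\,\un0\,\un e\,p=_\beta\code\Omega,\qquad
R\,\un{d+1}\,\un e\,p=_\beta p\,U_{e+1}\ldots U_{e+h}\,\bigl(T(R'\,\un d\,\un e)\bigr).
\]
The formula $R'\,\un d\,\un e\,\un i\,\un g\,l$ applies $R\,\un d\;\un{e+h}$ to each of the $g$ components of the tuple $l$. From results $\code{A_1},\ldots,\code{A_g}$ it computes $\code{\lambda x_{e+1}\ldots x_{e+h}.x_iA_1\ldots A_g}$. Such combinators exist by the fixed point theorem and the $\lambda$-definability of recursive functions.

Let $P\in\NF$ have hereditary order at most $h$ and free variables among $x_1,\ldots,x_e$. Write $Px_{e+1}\ldots x_{e+h}=_\beta x_iY_1\ldots Y_g$. By Lemma~\ref{lem:1} and (\ref{eq:scan}),
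\[
R\,\un{d+1}\,\un e\,P^\sigma=_\beta R'\,\un d\,\un e\,\un i\,\un g\,\langle Y_1^\sigma,\ldots,Y_g^\sigma\rangle .
\]
Induction on $d$ gives $R\,\un d\,\un e\,P^\sigma=_\beta\code{P^{(d)}}$.

Now write $Cx_1\ldots x_n=_\beta x_iY_1\ldots Y_g$ and $l\equiv\langle Y_1^\sigma,\ldots,Y_g^\sigma\rangle$. In the same way $CU_1\ldots U_n(Tk')=_\beta k'\,\un i\,\un g\,l$, and
\[
\code{C^{(d+1)}}=_\beta R'\,\un d\,\un0\,\un i\;\un{g+h-n}\;(\lambda f.l\,f\,U_{n+1}\ldots U_h).
\]
So for a combinator $R''$ independent of $C$ we can take $F_C\equiv R''\,\un i\,\un g\,l$. Put $\Gamma\equiv\lambda k.T(\lambda igl.k(R''igl))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Assume (b). Let $k$ be a formula which, given $F_C$, searches an enumeration of $E$ for the first triple $(d,A,m)$ with $F_C\,\un d=_\beta\code A$, and returns $F\,\un m$. Then $G\equiv\Gamma k$ satisfies (c).

From (c) we obtain (a) with $F\equiv\I$ and $\Delta\equiv\langle U_1,\ldots,U_n,G\rangle$.

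Assume (a). Choose, computably in $m$, combinators $\Theta_m$ with $\Theta_m\un m=\I$ and $\Theta_m\un{m'}=\Omega$ for $m'\ne m$. The set
\[
E=\{(d,A,m):\Theta_m(\Delta A)\text{ has a head normal form}\}
\]
is recursively enumerable. The $C^{(d)}$ are the truncations of a recursive tree which is a possibly infinite $\eta$-expansion of $C$. By the approximation theorem, the value of $C$ in $D_\infty$ is therefore the supremum of the increasing values of the $C^{(d)}$. Moreover a combinator has a head normal form exactly when its value is not $\bot$. For both facts see \cite{Wad76} or \cite[Ch.~19]{Bar84}. By continuity, $(d,C^{(d)},m)\in E$ for some $d$ if and only if $\Theta_m(\Delta C)$ has a head normal form, that is, if and only if $m=\varphi(C)$.
\end{proof}

\section{An invertible unknown}

Let $\GG$ be the group of combinators which are invertible under composition, modulo $\simeq$. We use two known facts.

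\begin{enumerate}[(A)]
\item If $M\simeq\xi P_1\ldots P_m$ with $\xi$ a variable, and $q$ is large enough, then $Mt_1\ldots t_q$ reduces to a formula $\xi A_1\ldots A_{m+q}$ with $A_j\simeq P_j$ for $j\leqslant m$ and $A_{m+j}\simeq t_j$ for $j\leqslant q$. The reduction consists of head $\beta$-steps, none of them under an abstraction.
\item If $g\in\GG$ and $m$ is large enough, there are a permutation $\pi$ of $\{1,\ldots,m\}$ and $g_1,\ldots,g_m\in\GG$ such that
\[
g\,a\,b_1\ldots b_m\simeq a\,(g_1b_{\pi1})\ldots(g_mb_{\pi m}).
\]
Conversely, any combinator satisfying such an equation belongs to $\GG$.
\end{enumerate}
Fact (A) follows from the description of $\simeq$ by B\"ohm trees and the head normalization theorem. Fact (B) is the theorem of Bergstra and Klop that the units of $\Hs$ are the hereditary permutations \cite{BK80}, \cite[\S21.2]{Bar84}. It extends a theorem of Dezani-Ciancaglini \cite{Dez76}.

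The next lemma is a version of the link between left invertibility and $X$-separability found in \cite{BT87}.

\begin{lemma}\label{lem:3}
Let $P\equiv\lambda u_1\ldots u_k.\,v\,Q_1\ldots Q_r$, where $v$ is free in $P$ but not in any $Q_j$. Suppose that $LP\simeq v$, with $v$ not free in $L$. Then there are new variables $z_1,\ldots,z_r$ and a substitution $\sigma$ for $u_1,\ldots,u_k$ such that $Q_j^\sigma\simeq z_j$ for all $j$.
\end{lemma}

\begin{proof}
By (A), for large $q\geqslant r$ the formula $LPz_1\ldots z_q$ head reduces to $vA_1\ldots A_q$ with $A_j\simeq z_j$. Keep all bound variables distinct from the free variables of $P$.

Throughout this reduction, each occurrence of $v$ is the head of a subformula $vQ_1^\sigma\ldots Q_r^\sigma$, where $\sigma$ is a substitution for the $u_i$ which depends on the occurrence. This holds at the start. A head step takes place outside these subformulas, so it can only erase them, copy them, or substitute in them for a variable bound outside. The last operation changes only $\sigma$. The head occurrence in $vA_1\ldots A_q$ now gives the result.
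\end{proof}

For a formula $M[x,w]$ with no other free variables, define
\begin{equation}\label{eq:phi}
Q\equiv\lambda ab.\,u\,\bigl(\lambda tw.\,a\,(xt)\,M\bigr)\,(xb),\qquad
\Phi_M\equiv\lambda xu.\,v\,Q .
\end{equation}
The only free variable of $\Phi_M$ is $v$. If $M\in\NF$ and $M\not\equiv w$, then $\Phi_M\in\NF$.

\begin{lemma}\label{lem:4}
\leavevmode
\begin{enumerate}[(i)]
\item If $M[\I,w]=w$, then $\Phi_M\I=v$.
\item If $L\Phi_M\simeq v$ with $v$ not free in $L$, then $M[g,W]\simeq z$ for some $g\in\GG$, some formula $W$ and some variable $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\I$ in place of $x$ we have $Q=\lambda ab.u(\lambda tw.atw)b=u$. Hence $\Phi_M\I=\lambda u.vu=v$.

(ii) Lemma~\ref{lem:3} gives formulas $X,Y$ whose substitution for $x,u$ makes $Q\simeq y$, with $y$ a variable. In this equation replace $y$ by $\lambda ab.\langle a,b\rangle$, and every other free variable by $\I$. Now $X,Y$ are combinators, and
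\[
Y\,P\,(Xb)\simeq\langle a,b\rangle,\qquad\text{where } P\equiv\lambda tw.\,a\,(Xt)\,M[X,w].
\]
Applying both sides to $\mathrm0$ shows that $\lambda c.YPc\,\mathrm0$ is a left inverse of $X$. Applying them to $\K$ gives $(\lambda p.Yp(Xb)\K)P\simeq a$. By Lemma~\ref{lem:3} again there are $W',W$ with
\[
XW'\simeq z_1,\qquad M[X,W]\simeq z_2 .
\]
As $X$ is closed, $\lambda z_1.W'$ is a right inverse of $X$. Any free variables in the two inverses may be replaced by $\I$. Thus $X\in\GG$.
\end{proof}

The hypothesis of (i) and the conclusion of (ii) are in general far apart.

\begin{ex}
Let $\OO\equiv\K^2\I$ and $M\equiv x\,\K\,\OO\,w$. Then $M[\I,w]=\OO$. But $g\equiv\lambda abc.acb$ belongs to $\GG$, and $M[g,w]=w$. By (B), an element of $\GG$ can also exchange an argument with a variable introduced by $\eta$-expansion. It can moreover attach further elements of $\GG$ to the arguments, and these act when the arguments are later called.
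\end{ex}

\section{Guarded abstractions}

Call a formula $A$ \emph{regular} if $A\simeq g\,\xi$ for some $g\in\GG$ and some variable $\xi$. Call it \emph{singular} if no substitution instance of it is regular. Both properties are invariant under $\simeq$ and under $A\mapsto gA$ for $g\in\GG$. Singularity is also preserved by substitution.

A variable $a$ is \emph{guarded} in $M$ if each of its free occurrences lies in a subformula $aS$ with $S$ singular, either as the head or inside $S$. This holds in particular if $a$ does not occur. The property is preserved when other variables are replaced by formulas in which $a$ is guarded. It is therefore preserved by $\beta$-reduction: a redex inside one of the formulas $S$ leaves $S$ singular, and any other redex performs a substitution of the kind just described.

\begin{lemma}\label{lem:5}
Let $M\simeq\xi P_1\ldots P_m$, where $P_j\simeq ga$ for some $j$, some $g\in\GG$ and some variable $a\not\equiv\xi$. Then $a$ is not guarded in $M$.
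\end{lemma}

\begin{proof}
Suppose it is. By (A), $M$ applied to new variables reduces to a formula $\xi A_1A_2\ldots$ with $A_j\simeq ga$. Since $\xi\not\equiv a$, the variable $a$ is guarded in $A_j$. By (B) and (A), $A_j$ applied to enough new variables reduces to a formula $aA'_1A'_2\ldots$ with $A'_1$ regular. The head occurrence of $a$ can be guarded only by the subformula $aA'_1$. So $A_1'$ is singular, a contradiction.
\end{proof}

A \emph{guarded abstraction of arity} $l\geqslant1$ is a formula $\lambda a_1\ldots a_l.M$ such that every $a_i$ is guarded in $M$. We allow $M$ to begin with further abstractions. Substitution instances are again guarded abstractions of arity $l$.

\begin{lemma}\label{lem:6}
Let $F$ be a guarded abstraction of arity $l$, let $g\in\GG$, and suppose that $gFA_1\ldots A_k$ is regular. Then $k\geqslant l$. If $k=l$, then
\[
F\,(g_1A_{\pi1})\ldots(g_kA_{\pi k})
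\]
is regular for some $g_1,\ldots,g_k\in\GG$ and some permutation $\pi$ of $\{1,\ldots,k\}$. In particular (take $k=0$), every guarded abstraction is singular.
\end{lemma}

\begin{proof}
Write $F\equiv\lambda a_1\ldots a_l.M[a_1,\ldots,a_l]$ and $gFA_1\ldots A_k\simeq g'\xi$. Apply both sides to new variables $A_{k+1},\ldots,A_m$, with $m$ large. Using (B) on each side we get
\begin{equation}\label{eq:call}
M[g_1A_{\pi1},\ldots,g_lA_{\pi l}]\,(g_{l+1}A_{\pi(l+1)})\ldots(g_mA_{\pi m})\simeq\xi P_1\ldots P_{m-k}.
\end{equation}
For each of the new variables $t$, some $P_j$ is an element of $\GG$ applied to $t$.

Suppose that $\pi i>k$ for some $i\leqslant l$, so that $t\equiv A_{\pi i}$ is a new variable. Substitute $g_i^{-1}t$ for $t$ in (\ref{eq:call}), and simplify $g_i(g_i^{-1}t)$ to $t$. On the left, $t$ now occurs exactly in the places of $a_i$, so it is guarded. On the right, some $P_j$ is still an element of $\GG$ applied to $t$, up to $\simeq$. This contradicts Lemma~\ref{lem:5}.

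Hence $\pi$ maps $\{1,\ldots,l\}$ into $\{1,\ldots,k\}$, and $k\geqslant l$. If $k=l$, then $\pi$ permutes $\{1,\ldots,k\}$ and $\{k+1,\ldots,m\}$ separately. Abstracting the new variables gives
\[
gFA_1\ldots A_k\simeq g''\bigl(F(g_1A_{\pi1})\ldots(g_kA_{\pi k})\bigr),
\]
where $g''\equiv\lambda a\,t_{k+1}\ldots t_m.\,a\,(g_{k+1}t_{\pi(k+1)})\ldots(g_mt_{\pi m})$ belongs to $\GG$.
\end{proof}

To exclude the remaining permutations we put the $i$-th argument in a box of arity $i$. With new bound variables, let
\[
[S]_i\equiv\lambda k\,d_2\ldots d_i.\,k\,S\qquad(i\geqslant1).
\]
If $S$ is singular, this is a guarded abstraction of arity $i$. Also $\OO\equiv\K^2\I$ is a guarded abstraction of arity $2$. We shall use Lemma~\ref{lem:6} through the following statement.

\begin{quote}
$(*)$ Let $S$ be singular, $H$ a guarded abstraction of arity $1$, $g\in\GG$ and $j\geqslant i$. If $g\,[S]_j\,H\,\OO^{\sim(i-1)}$ is regular, then $j=i$, and $H(g'S)$ is regular for some $g'\in\GG$.
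\end{quote}

Indeed, Lemma~\ref{lem:6} gives $j=i$, and shows that $g_1HS$ or $g_1\OO S$ is regular for some $g_1\in\GG$. The same lemma excludes the second case, since $\OO$ receives only one argument. In the first case it gives the conclusion.

\section{A translation of programs}

We use a small language of \emph{values} $V$ and \emph{commands} $c$, in which $r\geqslant1$:
\[
V::=p\mid\lambda p_1\ldots p_r.c,\qquad c::=\mathsf{accept}\mid\mathsf{reject}\mid V\,V_1\ldots V_r .
\]
Closed commands are executed by the single rule
\[
(\lambda p_1\ldots p_r.c[p_1,\ldots,p_r])\,V_1\ldots V_r\ \longrightarrow\ c[V_1,\ldots,V_r].
\]

This language simulates two-counter machines. Represent the contents of a counter by $\bar0\equiv\lambda zs.zz$ and $\overline{m+1}\equiv\lambda zs.s\,\bar m$. If there are $q$ instructions, the $i$-th becomes $J_i\equiv\lambda j_1\ldots j_q\,a\,b.\,c_i$. For a halting instruction $c_i$ is $\mathsf{accept}$ or $\mathsf{reject}$. The instructions ``increase $a$ and go to $k$'' and ``if $a=0$ go to $k$, otherwise decrease $a$ and go to $k'$'' give, respectively,
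\[
j_k\,\vec\jmath\,(\lambda zs.sa)\,b,\qquad
a\,(\lambda a'.j_k\,\vec\jmath\,a\,b)\,(\lambda a'.j_{k'}\,\vec\jmath\,a'\,b).
\]
The counter $b$ is treated likewise. The command $J_iJ_1\ldots J_q\,\bar m\,\bar m'$ then follows the machine from instruction $i$ with counters $m,m'$.

By Minsky's theorem \cite[Ch.~14]{Min67}, there is a machine which, started with counters $2^e$ and $0$, accepts if $\{e\}(e)=0$ and rejects if $\{e\}(e)=1$. Fix such a machine, and let $c^e$ be its initial command.

We translate values and commands into formulas. All auxiliary bound variables are new.
\begin{align*}
p^*&\equiv p,\qquad\mathsf{accept}^*\equiv w,\qquad\mathsf{reject}^*\equiv\OO,\\
(V\,V_1\ldots V_r)^*&\equiv x\,V^*\,\bigl(\lambda f.\,f\,[V_1^*]_1\ldots[V_r^*]_r\bigr),\\
(\lambda p_1\ldots p_r.c)^*&\equiv[\lambda a_1\ldots a_r.R_1]_1 .
\end{align*}
In the last clause $R_{r+1}\equiv c^*$ and, for $i=r,\ldots,1$,
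\[
H_i\equiv\lambda p_i.\,p_i\,(\lambda d.R_{i+1}),\qquad R_i\equiv a_i\,H_i\,\OO^{\sim(i-1)} .
\]
Every application in a translation has a variable at its head, and no $\eta$-redex occurs. So a closed command $c$ gives a normal form $c^*[x,w]$.

\begin{lemma}\label{lem:7}
Let $c$ be a closed command.
\begin{enumerate}[(i)]
\item If the execution of $c$ reaches $\mathsf{accept}$, then $c^*[\I,w]=w$.
\item If it reaches $\mathsf{reject}$, then $c^*[g_0,W]$ is not regular, for any $g_0\in\GG$ and any formula $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\I$ for $x$, and consider one step of execution, starting from $VV_1\ldots V_r$. The translation reduces to $R_1$ with $[V_i^*]_i$ in place of $a_i$. Each $V_i$ is closed, so $V_i^*$ has the form $[F]_1$. Hence
\[
[V_i^*]_i\,H_i\,\OO^{\sim(i-1)}=H_iV_i^*=V_i^*\bigl(\lambda d.R_{i+1}[p_i\mapsto V_i^*]\bigr)=R_{i+1}[p_i\mapsto V_i^*].
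\]
The translation commutes with substitution, so after $r$ such stages we reach the translation of the next command.

(ii) Fix $g_0$ and $W$, and choose the variables of the programs distinct from those of $W$. Write $V^\circ,c^\circ$ for the translations with $g_0,W$ in place of $x,w$.

We define \emph{representatives} of closed values and commands inductively. Suppose that $\vec A$ is a list, possibly empty, of representatives of closed values $\vec V$. Let $V_0$ be an abstraction and $c_0$ a command, with free variables among $\vec q$. Then:
\begin{itemize}
\item every formula $A\simeq g\,(V_0^\circ[\vec q\mapsto\vec A])$ with $g\in\GG$ represents $V_0[\vec q\mapsto\vec V]$;
\item the formula $c_0^\circ[\vec q\mapsto\vec A]$ represents $c_0[\vec q\mapsto\vec V]$.
\end{itemize}
If $A$ represents a value, so does $gA$ for $g\in\GG$.

Next we check the guards, using at each stage that guarded abstractions are singular. The formula $\lambda d.R_{i+1}$ is a guarded abstraction of arity $1$, since $d$ does not occur. Hence so is $H_i$. The variable $a_i$ occurs in $R_1$ only in $a_iH_i$, so $\lambda a_1\ldots a_r.R_1$ is a guarded abstraction of arity $r$. All this survives substitution. A representative of a value with $r$ parameters is therefore $\simeq g[F]_1$, where $F$ is a guarded abstraction of arity $r$. In particular it is singular.

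The only representative of $\mathsf{reject}$ is $\OO$, which is singular. It is thus enough to prove the following: if $VV_1\ldots V_r\longrightarrow c'$ and the first command has a regular representative, then so has $c'$.

Up to $\simeq$, the given representative is
\[
g\,[F]_1\,H,\qquad H\equiv\lambda f.\,f\,[A_1]_1\ldots[A_r]_r .
\]
Here $g\in\GG$ absorbs $g_0$, each $A_i$ represents $V_i$, and $F\equiv\lambda a_1\ldots a_r.R_1$ comes from a representative of $V$. From now on $R_i,H_i$ denote the instances under all substitutions made so far.

Since $[A_1]_1$ is singular, $H$ is a guarded abstraction of arity $1$. By $(*)$, some $g'F[A_1]_1\ldots[A_r]_r$ is regular. By Lemma~\ref{lem:6}, $R_1$ is regular after a substitution
\[
a_i\mapsto g_i\,[A_{\pi i}]_{\pi i}\qquad(i=1,\ldots,r),
\]
where $\pi$ is a permutation and $g_i\in\GG$.

We show by induction on $i\leqslant r+1$ that $\pi$ fixes $1,\ldots,i-1$, and that $R_i$ is regular after suitable representatives of $V_1,\ldots,V_{i-1}$ are substituted for $p_1,\ldots,p_{i-1}$. The case $i=1$ has just been proved. Assume the assertion for some $i\leqslant r$. Then $\pi i\geqslant i$, and
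\[
g_i\,[A_{\pi i}]_{\pi i}\,H_i\,\OO^{\sim(i-1)}
\]
is regular. By $(*)$ we have $\pi i=i$, and for some representative $A'_i$ of $V_i$ the formula
\[
H_iA_i'=A'_i\,\bigl(\lambda d.R_{i+1}[p_i\mapsto A_i']\bigr)
\]
is regular. Now $A_i'\simeq g''[F']_1$ with $g''\in\GG$ and $F'$ singular. A second use of $(*)$ shows that $R_{i+1}[p_i\mapsto A'_i]$ is regular, which completes the induction.

For $i=r+1$ we obtain a regular representative of $c'$.
\end{proof}

Let $\Phi^e\in\NF$ be the formula $\Phi_M$ of (\ref{eq:phi}) for $M\equiv(c^e)^*$. Variables are regular, so Lemmas~\ref{lem:4} and~\ref{lem:7} give
\begin{align}
\{e\}(e)=0\quad&\Longrightarrow\quad\Phi^e\,\I=v,\label{eq:yes}\\
\{e\}(e)=1\quad&\Longrightarrow\quad L\Phi^e\not\simeq v\ \text{ whenever $v$ is not free in $L$}.\label{eq:no}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
With $B_1\equiv\K$ and $B_2\equiv\mathrm0$, put
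\[
C_i^e\equiv\lambda f\,t_2\ldots t_{n-1}\,v.\;f\,B_i\,t_2\ldots t_{n-1}\,\Phi^e\qquad(i=1,2).
\]
These are normal combinators of order $n$. The machine is fixed, so their hereditary order is bounded independently of $e$. They are separated by any $n$ arguments of which the first is $\lambda b.\K^{n-1}(bv_1v_2)$.

If $\{e\}(e)=0$, take
\[
G\equiv\lambda b\,t_2\ldots t_{n-1}\,p.\;b\,v_1v_2\,t_2\ldots t_{n-1}\,(p\,\I).
\]
By (\ref{eq:yes}), $C_i^eG=\lambda t_2\ldots t_{n-1}v.\,v_i\,t_2\ldots t_{n-1}v=v_i$.

If $\{e\}(e)=1$, suppose that $C_1^eG_1\ldots G_{n-1}\simeq v_1$. We may assume that $v$ is distinct from $v_1$ and is not free in the $G_j$. Then
\[
G_1\,\K\,G_2\ldots G_{n-1}\,\Phi^e\simeq v_1v .
\]
Substituting $\I$ for $v_1$ contradicts (\ref{eq:no}).
\end{proof}

\section{Further developments of Theorem~\ref{thm:2}}

The sets $\{e:\{e\}(e)=0\}$ and $\{e:\{e\}(e)=1\}$ are effectively inseparable. A set which contains the first and avoids the second is therefore not recursive. If it is recursively enumerable, it is creative, and hence $\Sigma^0_1$-complete \cite[Ch.~7 and 11]{Rog67}.

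Let $\mathcal T$ be any $\lambda$-theory which contains $\beta$-$\eta$-convertibility and is contained in $\Hs$. Theorem~\ref{thm:2} immediately gives the following.

\begin{corollary}\label{cor:2}
Fix $1\leqslant s<n$. It is undecidable whether $s$ arguments separate, modulo $\mathcal T$, two given normal combinators of order $n$. For $\beta$-$\eta$-convertibility the problem is $\Sigma^0_1$-complete. In particular, the least $s$ in B\"ohm's theorem is not a computable function of the two normal forms.
\end{corollary}

The case $s=1$ shows that $X$-separability of normal forms modulo $\beta$-$\eta$ is undecidable already when $X$ consists of one variable.

Corollary~2 of \cite{Boh68} solves $\Delta\circ F\circ\nabla=\I$ for every nonconstant normal combinator $F$. One cannot decide whether $\nabla$ may be omitted, nor whether $\Delta$ may be omitted.

\begin{corollary}\label{cor:3}
It is undecidable whether a given combinator $F\in\NF$ has a left inverse modulo $\mathcal T$. It is also undecidable whether it has a right inverse. For $\beta$-$\eta$-convertibility both problems are $\Sigma^0_1$-complete.
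\end{corollary}

\begin{proof}
For left inverses take $F\equiv\lambda v.\Phi^e$. If $\{e\}(e)=0$, then $\langle\I\rangle\circ F=\I$ by (\ref{eq:yes}). If $\{e\}(e)=1$, then $\Delta\circ F\simeq\I$ would give $\Delta\Phi^e\simeq v$, contrary to (\ref{eq:no}).

For right inverses take $F\equiv\lambda fv.f\,\Phi^e$. If $\{e\}(e)=0$, then $\nabla\equiv\lambda yp.y(p\I)$ satisfies $F(\nabla y)=\lambda v.yv=y$. If $\{e\}(e)=1$, then $F\circ\nabla\simeq\I$ would give $\nabla\,\I\,\Phi^e\simeq v$, again contrary to (\ref{eq:no}).
\end{proof}

\end{document}
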